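\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\mm}{{\cal M}}
\newcommand{\R}{\mathbb R}
\newcommand{\nil}{Nil_3}
\newcommand{\gl}{\bar g_{\lambda}}
\newcommand{\sql}{\sqrt{\lambda}}
\newcommand{\proof}{\noindent\emph{Proof. }}
\newcommand{\cvd}{\hfill$\square$ \bigskip}

\begin{document}

\title{A short proof of the classification of invariant translators in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\small \noindent {\bf Abstract:} We give a short proof of Pipoli's classification of the vertical translators of the three-dimensional Heisenberg group that are invariant under a one-parameter group of isometries. Rotational and helicoidal surfaces are treated together, through one first order equation for an angle. A linear identity for this equation gives both the global existence of the solutions and their expansion at infinity. We also correct a coefficient in that expansion, include helicoidal motions of negative pitch, and determine when the two arms of a helicoidal translator cross infinitely many times.}

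\bigskip

\section{Introduction}

Let $V$ be a Killing vector field of a Riemannian $3$-manifold with metric $\bar g$. A surface with unit normal $\nu$ and mean curvature $H=-\operatorname{div}\nu$ is a \emph{soliton} with velocity $V$ if
\begin{equation}\label{soliton}
H=\bar g(\nu,V).
\end{equation}
The flow of $V$ then moves the surface by mean curvature. In $\R^3$ the solitons with constant $V$ are called translators. The symmetric examples include the tilted grim reaper cylinders (see \cite{HIMW}), the bowl and the translating catenoids \cite{AW,CSS}, and the helicoidal translators \cite{Ha,KP}.

We are concerned with their counterparts in the Heisenberg group $\nil$. This is $\R^3$ with the product
$$
(x_1,y_1,z_1)\star(x_2,y_2,z_2)=\left(x_1+x_2,\ y_1+y_2,\ z_1+z_2+\tfrac12(x_1y_2-x_2y_1)\right)
$$
and, for $\lambda>0$, the left invariant metric
$$
\gl=dx^2+dy^2+\lambda\left(dz+\tfrac12(y\,dx-x\,dy)\right)^2.
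$$
We write $L_p$ for the left translation by $p$, $\rho_u$ for the rotation of angle $u$ about the $z$-axis, and $r=\sqrt{x^2+y^2}$ for the distance from this axis. A \emph{vertical translator} is a solution of \eqref{soliton} where $V$ is the unit Killing field $\xi=\lambda^{-1/2}\partial_z$. Surfaces are connected and immersed, and open pieces of an example are not counted as new examples. A \emph{graph} is a surface $z=u(x,y)$.

The following classification is due to Pipoli \cite[Theorem 1.1]{Pi}, apart from the adjustments listed after it.

\begin{Theorem}\label{main}
Fix $\lambda>0$.
\begin{itemize}
\item[1)] The vertical translators invariant under $\{L_{(0,0,u)}\mid u\in\R\}$ are exactly the vertical planes. They are minimal.

\item[2)] Let $c\geq0$ and $G=\{L_{(u,0,cu)}\mid u\in\R\}$. Exactly one $G$-invariant vertical translator $\mm^c$ passes through the origin and is tangent there to $\partial_y$. It is a complete graph over a strip of width
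$$
\Delta_{\lambda,c}=\frac{2}{\sql}\sqrt{1+\lambda c^2}\,\sinh\left(\frac{\pi\sql}{2}\right).
$$
It is not convex, and its intrinsic curvature takes both signs. Any other $G$-invariant vertical translator is a plane $y=\mathrm{const}$ or is congruent to $\mm^b$ for exactly one $b\geq0$.

\item[3)] For each $r_0\geq0$ there is, up to vertical translations, exactly one vertical translator invariant under $\{\rho_u\mid u\in\R\}$ at distance $r_0$ from the axis. It is properly embedded. For $r_0=0$ it is an entire graph, the \emph{bowl}. For $r_0>0$ it is an annulus formed by two graphs over $\{r\geq r_0\}$, a \emph{translating catenoid}. On every end, as $r\to\infty$,
\begin{equation}\label{expansion}
z=\frac{r^2}{2\sql}+\left\{\begin{array}{ll}
-\frac{4}{\sql(4-\lambda)}\log r+O(1)&\text{if }\lambda<4,\\[4pt]
-\frac14\log^2r+O(\log r)&\text{if }\lambda=4,\\[4pt]
C_0\,r^{1-4/\lambda}+O(\log r)&\text{if }\lambda>4,
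\end{array}\right.
\end{equation}
where the constant $C_0$ depends on the end.

\item[4)] Let $c\neq0$ and $G=\{L_{(0,0,cu)}\circ\rho_u\mid u\in\R\}$. For each $r_0\geq0$ there is, up to vertical translations, exactly one $G$-invariant vertical translator at distance $r_0$ from the axis. Its generating curve in the plane $z=0$ has a unique point nearest to the origin. This point divides the curve into two properly embedded arms. Along each arm $r$ increases strictly to infinity, and each arm winds infinitely many times around the origin.

If $r_0=0$ the surface is embedded. If $r_0>0$ the arms cross infinitely many times if and only if $\lambda\geq4$. For every $\lambda$ they cross at least once when $r_0\geq2\sql\,|c|$.

\item[5)] If $p=(x_0,y_0,z_0)$ and $(x_0,y_0)\neq(0,0)$, no vertical translator is invariant under all the maps $L_{up}\circ\rho_u$, $u\in\R$.
\end{itemize}
\end{Theorem}

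Four points need comment when this is compared with \cite{Pi}; we always refer to the arXiv version.
\begin{itemize}
\item Part 2) makes explicit the normalization at the origin used in the proof there, cf.\ \cite[Remark 3.2]{Pi}. Uniqueness fails without it, since each $G$ preserves a copy of every $\mm^b$.
\item For $\lambda=4$ the second term of \eqref{expansion} is printed there as $-\log^2r$. The correct coefficient is $-\frac14$. It also results from integrating the estimate for $dz/dr$ found in the proof of \cite[Lemma 4.2]{Pi}.
\item In part 4) only $c>0$ is considered there, and the possibility of infinitely many crossings is stated without proof. The criterion $\lambda\geq4$ appears to be new.
\item The maps in part 5) do not form a group. Genuine screw motions about another vertical line are conjugate to those of parts 3) and 4), so they do have invariant translators.
\end{itemize}

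The only earlier proof that we know is the one in \cite{Pi}. It computes the second fundamental form separately for each kind of surface. The catenoids are glued from three pieces, and their expansion is reached by estimating a succession of auxiliary functions. The helicoidal case follows the plan of Halldorsson \cite{Ha} and takes seven lemmas, two of which study algebraic curves at infinity.

We describe an invariant surface by the angle $\phi$ of its profile, measured in the metric of the orbit space. Parts 3) and 4) then both reduce to
$$
r\,\frac{d\phi}{dr}=n(r)-\tan\phi,
$$
where $n$ is an explicit bounded function. Two identities replace the estimates of \cite{Pi}. The first, \eqref{linear}, is a damped linear equation for $r(n-\tan\phi)$. It gives global existence, the spiralling and all three cases of \eqref{expansion}. The second, \eqref{gap}, computes the vertical gap between the two halves of a profile and settles embeddedness. Neither the connection nor the components of the second fundamental form are computed.

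The reduction to the orbit space is classical \cite{BCH}. Figueroa, Mercuri and Pedrosa \cite{FMP} used it, with the angle of the profile, for constant mean curvature surfaces of $\nil$; see also \cite{Ka}, and \cite{RCS} for solitons in Berger spheres. The closest recent work is that of Bueno \cite{Bu}, who studies phase planes for the vertical translator equation with an added constant. For translations he uses the same angle, and he observes that the slope $c$ can be absorbed in a shift of the variable. The explicit integrability in part 2) was found in \cite{Pi}, and the remark that the critical points of $r$ are minima is in \cite{Ha,Pi}. Our contribution is the analysis based on \eqref{linear} and \eqref{gap}.

Section 2 derives the equation of the profile and studies it for rotations and helicoidal motions together. Parts 1) and 2) are proved in Section 3, part 3) in Section 4, and parts 4) and 5) in Section 5. Section 6 adds a short argument for non-vertical velocities. We do not discuss the limit $\lambda\to\infty$, which is the subject of a separate theorem of \cite{Pi}.

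\section{Preliminaries}

Throughout the paper
$$
\mu=\sql,\qquad k=\frac4\lambda.
$$
A prime denotes the derivative with respect to the parameter $s$ of a profile. Other derivatives are written as subscripts.

\subsection{Isometries and curvature of $\nil$}

We use the following standard facts \cite{Da,FMP}. Every isometry of $\nil$ induces a Euclidean isometry of the $(x,y)$-plane. The Killing fields are spanned by
$$
F_1=\partial_x+\tfrac y2\partial_z,\qquad F_2=\partial_y-\tfrac x2\partial_z,\qquad F_3=\partial_z,\qquad F_4=x\partial_y-y\partial_x.
$$
The intrinsic curvature $K$ and the shape operator $A$ of a surface satisfy the Gauss equation
\begin{equation}\label{gauss}
K=\det A+\frac\lambda4-\lambda\,\gl(\nu,\xi)^2.
\end{equation}

A Killing field that involves $F_4$ induces rotations of the plane, and a left translation moves their centre to the origin. The field then becomes a multiple of $F_4+cF_3$. Any other Killing field becomes, after a rotation, a multiple of $F_3$ or of $F_1+cF_3$ with $c\geq0$. So parts 1)--4) cover all one-parameter groups up to conjugation.

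\subsection{Invariant surfaces}

\begin{Lemma}\label{reduction}
Suppose that in local coordinates $(t,\theta,w)$ we have $\xi=\partial_w$ and
$$
\gl=dt^2+f(t)^2d\theta^2+\left(dw+h(t)\,d\theta\right)^2,\qquad f>0.
$$
Put $\ell=\sqrt{f^2+h^2}$. Consider a surface invariant under $\partial_\theta$, and parametrize its \emph{profile} $(t(s),w(s))$ so that
$$
t'=\cos\phi,\qquad w'=\frac{\ell}{f}\sin\phi
$$
for some function $\phi(s)$. Then, for a suitable choice of $\nu$,
$$
H=\phi'+\frac{f_t}{f}\sin\phi,\qquad \gl(\nu,\xi)=\frac f\ell\cos\phi,\qquad K=-\frac{\ell''}{\ell}.
$$
\end{Lemma}
\proof
Completing the square in $d\theta$ gives
$$
\gl=dt^2+\frac{f^2}{\ell^2}\,dw^2+\ell^2\left(d\theta+\frac h{\ell^2}\,dw\right)^2.
$$
Hence the induced metric is $ds^2+\ell^2d\tilde\theta^2$, with $\tilde\theta=\theta+\int h\ell^{-2}w'\,ds$, and $K=-\ell''/\ell$. The same expression shows that
$$
\nu=-\sin\phi\,\partial_t+\frac\ell f\cos\phi\left(\partial_w-\frac h{\ell^2}\partial_\theta\right)
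$$
is a unit normal, and it gives $\gl(\nu,\xi)$. Extend $\phi$ locally to a function of $(t,w)$. Since the volume form is $f\,dt\,d\theta\,dw$,
$$
H=-\operatorname{div}\nu=\frac{(f\sin\phi)_t-(\ell\cos\phi)_w}{f}=\frac{f_t}f\sin\phi+t'\phi_t+w'\phi_w .
$$
The last two terms add up to $\phi'$.\cvd

Reversing the orientation of a profile replaces $(s,\phi)$ with $(-s,\phi+\pi)$. So where $t'\neq0$ we may assume $|\phi|<\pi/2$ and use $t$ as the parameter.

\subsection{The equation for the angle}

Let $G=\{L_{(0,0,cu)}\circ\rho_u\mid u\in\R\}$ with $c\in\R$; the case $c=0$ is that of rotations. Away from the axis put $x+iy=re^{i\theta}$ and $w=\mu(z-c\theta)$. Then $G$ is the flow of $\partial_\theta$, and Lemma \ref{reduction} applies with $t=f=r$ and $h=\mu(c-r^2/2)$. The profiles of the invariant vertical translators are therefore the solutions of
\begin{equation}\label{system}
r'=\cos\phi,\qquad r\phi'=n\cos\phi-\sin\phi,\qquad w'=\frac rn\sin\phi,
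\end{equation}
where
$$
n(r)=\frac{r^2}{\ell}=\frac{r^2}{\sqrt{r^2+\lambda(c-r^2/2)^2}}.
$$
Where $r$ is the parameter and $|\phi|<\pi/2$, this system becomes
\begin{equation}\label{angle}
r\phi_r=n-\tan\phi
\end{equation}
together with $w_r=r\tan\phi/n$. The function $n$ is bounded. Near infinity it is a power series in $r^{-2}$ with constant term $\sqrt k$, so $n-\sqrt k$ and $rn_r$ are $O(r^{-2})$.

\begin{Lemma}\label{ode}
Consider \eqref{angle} in the region $r>0$, $|\phi|<\pi/2$.
\begin{itemize}
\item[1)] Every maximal solution is defined on an interval $(r_0,\infty)$ and satisfies $\tan\phi=\sqrt k+O(1/r)$ at infinity. If $r_0>0$, then $\phi$ tends to $\pi/2$ or to $-\pi/2$ as $r\to r_0$.
\item[2)] Exactly one solution has $r_0=0$. For this solution $r\tan\phi/n$ extends to a smooth odd function on $\R$.
\end{itemize}
\end{Lemma}
\proof
1) Put $E=r(n-\tan\phi)$. Differentiating and using \eqref{angle}, we find
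\begin{equation}\label{linear}
E_r+\frac{\tan^2\phi}{r}\,E=rn_r .
\end{equation}
The coefficient of $E$ is nonnegative, so for $r\geq r_1$ in the domain
$$
|E(r)|\leq|E(r_1)|+\int_{r_1}^\infty|rn_r|\,dr<\infty .
$$
Hence $\tan\phi=n-E/r$ stays bounded as $r$ increases. The solution thus exists up to infinity and has the stated behavior there.

If $r_0>0$, then $\tan\phi$ is unbounded near $r_0$ by maximality. By \eqref{angle}, $|\phi|$ is a decreasing function of $r$ wherever $|\tan\phi|>\sup n$. So $\phi$ is monotone near $r_0$ and tends to $\pm\pi/2$.

2) Distinct solutions never meet. If $\phi_+>\phi_-$ are two of them, their difference $\delta$ satisfies
\begin{equation}\label{difference}
-r\delta_r=\tan\phi_+-\tan\phi_-\geq\delta .
\end{equation}
Thus $r\delta$ is positive and nonincreasing. Since $r\delta<\pi r$, the two solutions cannot both have $r_0=0$.

Existence is an instance of the Briot--Bouquet theorem, and we include the argument. The function $n$ extends holomorphically near $0$. It is odd with a simple zero if $c=0$, and even with a double zero if $c\neq0$. Choose a disc centred at $0$ on which $|n|\leq1/3$. Consider the holomorphic functions $\phi$ on this disc that are real on the real axis, vanish at $0$, have the parity of $n$ and satisfy $|\phi|\leq1/2$. They form a complete metric space in the uniform norm. For complex $|\zeta|\leq1/2$ the derivative of $\zeta-\tan\zeta$ has modulus at most $\tan^2(1/2)<1/3$. Therefore
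$$
\phi\longmapsto\int_0^1(n+\phi-\tan\phi)(\sigma r)\,d\sigma
$$
is a contraction of this space into itself. Its fixed point satisfies $(r\phi)_r=n+\phi-\tan\phi$, which is \eqref{angle}, and $\tan\phi/n$ is even and holomorphic near $0$. By part 1) the solution extends to all $r>0$.\cvd

\begin{Proposition}\label{profiles}
Up to orientation and to the addition of a constant to $w$, the maximal profiles solving \eqref{system} in $\{r>0\}$ are the following.
\begin{itemize}
\item[a)] One graph $w=w_0(r)$, where $w_0$ extends to a smooth even function on $\R$.
\item[b)] For each $r_0>0$, one smooth curve formed by two graphs $w=w_\pm(r)$, $r\geq r_0$, with $w_\pm(r_0)=0$. The gap $D=w_+-w_-$ is strictly increasing. Its limit $D(\infty)$ is larger than $\pi r_0$, and it is infinite if and only if $\lambda\geq4$.
\end{itemize}
On each of these graphs $w_r=r+O(1)$ as $r\to\infty$.
\end{Proposition}
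\proof
At a zero of $r'$ the system gives $r''=1/r>0$. So $r$ is not constant, and every maximal profile contains an arc given by a maximal solution of \eqref{angle} on some interval $(r_0,\infty)$. On this arc $w_r=r-E/n=r+O(1)$. If $r_0=0$, Lemma \ref{ode} gives case a).

If $r_0>0$, then $\phi\to\pm\pi/2$ and $\phi'\to\mp1/r_0\neq0$ as $r\to r_0$. The profile therefore reaches $(r,\phi)=(r_0,\pm\pi/2)$ at a finite value of $s$. Reversing the orientation exchanges the two signs, so the profile is the solution of \eqref{system} through $(r_0,\pi/2)$. Conversely, for any $r_0>0$, the function $r$ has a strict local minimum at this point. The two halves of the solution, oriented away from it, give solutions $\phi_\pm$ of \eqref{angle} on $(r_0,\infty)$ that start from $\pm\pi/2$.

By \eqref{difference} and Lemma \ref{ode}, $\delta=\phi_+-\phi_-$ decreases from $\pi$ to $0$, and
\begin{equation}\label{gap}
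D_r=\frac rn\left(\tan\phi_+-\tan\phi_-\right)=-\ell\,\delta_r>0 .
\end{equation}
As $\ell\geq r>r_0$, we get $D(\infty)>\pi r_0$. The mean value theorem and Lemma \ref{ode} turn \eqref{difference} into $-r\delta_r=(1+k+O(1/r))\,\delta$. Hence $\delta\sim Cr^{-1-k}$ with $C>0$. Since $\ell\sim r^2/\sqrt k$, \eqref{gap} shows that $D_r$ is asymptotic to a positive multiple of $r^{-k}$. So $D$ is unbounded exactly when $k\leq1$.\cvd

\section{Surfaces invariant under left translations}

\noindent\emph{Proof of Theorem \ref{main}, part 1).}
The surface is a vertical cylinder over a plane curve. Its normal is the horizontal lift $a(\partial_x-\frac y2\partial_z)+b(\partial_y+\frac x2\partial_z)$ of the normal $(a,b)$ of the curve, and it has divergence $a_x+b_y$. So $H$ is the curvature of the curve. As $\gl(\nu,\xi)=0$, the cylinder is a vertical translator exactly when the curve is a line.\cvd

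\noindent\emph{Proof of Theorem \ref{main}, part 2).}
We allow any $c\in\R$. In the coordinates
$$
t=y+c,\qquad\theta=x,\qquad w=\mu\left(z-\frac{xy}2-cx\right)
$$
the group $G$ is the flow of $\partial_\theta$, and Lemma \ref{reduction} applies with $f=1$, $h=\mu t$. The translator equation becomes
\begin{equation}\label{reaper}
t'=\cos\phi,\qquad\phi'=\frac{\cos\phi}{\ell},\qquad w'=\ell\sin\phi,\qquad\ell=\sqrt{1+\lambda t^2}.
\end{equation}
Since $t'$ and $\phi'$ are bounded, the solutions exist for all $s\in\R$. If $\cos\phi$ vanishes somewhere, then $t$ and $\phi$ are constant and the surface is a plane $y=\mathrm{const}$. Otherwise we take $|\phi|<\pi/2$ and integrate $dt/d\phi=\ell$:
\begin{equation}\label{explicit}
\mu t=\sinh\left(\mu\phi+\sinh^{-1}(\mu b)\right),\qquad b\in\R .
\end{equation}
In particular $t$ and $\ell$ are bounded. By \eqref{reaper}, $\phi$ then increases from $-\pi/2$ to $\pi/2$, and $w\to+\infty$ as $s\to\pm\infty$. The surface is thus a properly embedded graph over a strip, so it is complete. By \eqref{explicit} the width of the strip is $\Delta_{\lambda,b}$.

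The normalization at the origin says that $w=\phi=0$ at $t=c$. It selects exactly one surface $\mm^c$, for which $b=c$. In the coordinates $(t,\theta,w)$ neither the metric nor \eqref{reaper} depends on $c$, so a solution with constant $b$ is congruent to $\mm^b$. Moreover $\rho_\pi(\mm^b)=\mm^{-b}$ by uniqueness, and the width determines $|b|$.

The function $\ell(s)$ is bounded and nonconstant on $\R$, so it is neither convex nor concave. Hence $K=-\ell''/\ell$ takes both signs. Finally, as $s\to\infty$, both $\gl(\nu,\xi)=\cos\phi/\ell$ and
$$
\ell''=\left(\ell_{tt}\cos\phi-\frac{\ell_t}{\ell}\sin\phi\right)\cos\phi
$$
tend to $0$. By \eqref{gauss}, $\det A\to-\lambda/4<0$, so the surface is not convex.\cvd

\section{Rotational surfaces}

\noindent\emph{Proof of Theorem \ref{main}, part 3).}
We apply Proposition \ref{profiles} with $c=0$, so that $z=w/\mu$. Only profile a) approaches the axis. Since $w_0$ is smooth and even, the corresponding surface closes up to a smooth entire graph, which satisfies \eqref{soliton} on the axis by continuity. A profile of type b) gives a proper annulus at distance $r_0$ from the axis. It is embedded because $D>0$ for $r>r_0$.

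To prove \eqref{expansion} we solve \eqref{linear}. By Lemma \ref{ode} the coefficient of $E$ is $k/r+O(r^{-2})$, so there is an integrating factor $I=r^k(1+O(1/r))$. Here $n=\sqrt k\,(1+k/r^2)^{-1/2}$, and therefore
$$
(IE)_r=I\,rn_r=k^{3/2}r^{k-2}+O(r^{k-3}).
$$
We integrate and divide by $In=\sqrt k\,r^k(1+O(1/r))$. For some $\varepsilon>0$ and $C\in\R$ this gives
$$
r-w_r=\frac En=\left\{\begin{array}{ll}
\frac{k}{k-1}\,r^{-1}+O(r^{-1-\varepsilon})&\text{if }k>1,\\[4pt]
r^{-1}\log r+O(r^{-1})&\text{if }k=1,\\[4pt]
Cr^{-k}+O(r^{-1})&\text{if }k<1.
\end{array}\right.
$$
One more integration yields \eqref{expansion}, because $z=w/\sql$ and $\frac k{k-1}=\frac4{4-\lambda}$.\cvd

\section{Helicoidal surfaces}

\noindent\emph{Proof of Theorem \ref{main}, part 4).}
Since $c\neq0$, the action of $G$ identifies $\nil$ with $G\times\{z=0\}$. Invariant surfaces thus correspond to regular curves $\gamma$ in the plane $z=0$, and a surface is embedded exactly when its curve is. On this plane $\theta=-w/(\mu c)$, so a profile $(r,w)$ gives the curve
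$$
\gamma=r\,e^{-iw/(\mu c)}.
$$
Each graph in Proposition \ref{profiles} gives an arm parametrized by $r=|\gamma|$, which is therefore properly embedded. Since $w\sim r^2/2$, the arm winds infinitely many times around the origin.

A curve through the origin consists of two arms of type a). They differ by a rotation, whose angle must be $\pi$ for the curve to be regular. Up to vertical translations of the surface, the only candidate is then
$$
\gamma(r)=r\,e^{-iw_0(r)/(\mu c)},\qquad r\in\R .
$$
This curve is smooth and regular, and \eqref{soliton} holds on the axis by continuity. It is embedded because $|\gamma(r)|=|r|$ and $\gamma(-r)=-\gamma(r)$.

A profile of type b) gives two arms that leave the only point with $|\gamma|=r_0$. They cross at radius $r>r_0$ exactly when $D(r)$ is a multiple of $2\pi\mu|c|$. Now $D$ increases strictly from $0$ to $D(\infty)$. So there are infinitely many crossings exactly when $D(\infty)=\infty$, that is, when $\lambda\geq4$. If $r_0\geq2\mu|c|$, then $D(\infty)>\pi r_0\geq2\pi\mu|c|$ and there is at least one.\cvd

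\noindent\emph{Proof of Theorem \ref{main}, part 5).}
Put $S_u=L_{up}\circ\rho_u$. The rotations are automorphisms of $\nil$, so
$$
S_u^{-1}\circ S_{u+2\pi}=\rho_{-u}\circ L_{2\pi p}\circ\rho_u=L_{\rho_{-u}(2\pi p)}.
$$
Let $\Gamma$ be the subgroup of $\nil$ generated by the points $\rho_{-u}(2\pi p)$. Its projection to the plane is an additive subgroup containing a circle of positive radius, hence it is the whole plane. The commutator of $(x_1,y_1,z_1)$ and $(x_2,y_2,z_2)$ is $(0,0,x_1y_2-x_2y_1)$, so $\Gamma$ also contains the $z$-axis. Thus $\Gamma=\nil$. A nonempty set invariant under every $S_u$ is therefore the whole space, and cannot be a surface.\cvd

\section{Translators in a non-vertical direction}

The proof of Theorem \ref{main} is complete. We end with the remaining invariant translators, classified in \cite[Theorem 1.3]{Pi}, for which no parametrization is needed.

\begin{Proposition}
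Let $V=a_1F_1+a_2F_2+a_3F_3$ with $(a_1,a_2)\neq(0,0)$. Suppose that $\mm$ satisfies \eqref{soliton} and is invariant under the flow of a Killing field $W\neq0$. Then one of the following holds.
\begin{itemize}
\item[1)] $W$ is a multiple of $F_3$, and $\mm$ is the vertical cylinder over a grim reaper with velocity $(a_1,a_2)$ or over a line parallel to $(a_1,a_2)$.
\item[2)] $V=aW+v\xi$ for some constants $a$ and $v$, so that $H=v\,\gl(\nu,\xi)$.
\end{itemize}
In particular $\mm$ is neither rotational nor helicoidal.
\end{Proposition}
\proof
The flow of $W$ preserves $H$ and $\nu$. Differentiating \eqref{soliton} along it shows that $U=[W,V]$ is tangent to $\mm$. The field $F_3$ is central, and
$$
[F_1,F_2]=-F_3,\qquad[F_4,F_1]=-F_2,\qquad[F_4,F_2]=F_1 .
$$
If $W$ involved $F_4$, then $U$ and $[W,U]$ would project to independent constant fields of the plane, and their bracket would be a nonzero multiple of $F_3$. This would give three pointwise independent fields tangent to a surface. So $W$ is a combination of $F_1,F_2,F_3$.

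If $W$ is a multiple of $F_3$, the computation for cylinders in Section 3 turns \eqref{soliton} into the equation of a translating curve in the plane, and we are in case 1). Otherwise suppose that the projections of $W$ and $V$ are independent. Then $U$ is a nonzero multiple of $F_3$, so $\mm$ is a vertical plane tangent to $W$. On it $H=0$ and $\gl(\nu,V)\neq0$, which contradicts \eqref{soliton}. Hence the projections are parallel, and we are in case 2).\cvd

In case 2) the profiles are the solutions of \eqref{reaper} with the second equation replaced by $\phi'=v\cos\phi/\ell$.

\end{document}
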